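\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cs}{\textup{c}_{\bf S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\subheading}[1]{\vskip1.5mm\noindent{\sc #1}}

\begin{document}

\title[Minimal composition length: a short proof]{The minimal composition
length for solvable length at most eight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasby found the least composition length $\cs(d)$ of a finite solvable
group of solvable length $d$, for each $d\le8$:
\vskip3mm
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$d$&0&1&2&3&4&5&6&7&8\\ \hline
$\cs(d)$&0&1&2&4&5&7&8&13&15\\ \hline
\end{tabular}\;.
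\end{center}
\vskip3mm
We give a short proof that uses only textbook results.
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification: 20D10, 20F14, 20F16}

\section{Introduction}

\noindent
All groups considered here are finite and solvable. Write $d(G)$ for the
solvable (or derived) length of $G$, and $c(G)$ for its composition
length, which is the number of prime factors of $|G|$ counted with
multiplicity. Let $\cs(d)$ be the least value of $c(G)$ subject to
$d(G)=d$. For $p$-groups the corresponding problem goes back to Burnside,
and Hall \cite{Hall} obtained the lower bound $2^{d-1}+d-1$. Solvable
groups can be much smaller: Glasby \cite{Shape} showed that
$9^{(d-3)/9}<\cs(d)<9^{(d+1)/5}$ for $d>0$. In \cite{G05} he computed
$\cs(d)$ for $d\le8$. Our purpose is to give a simpler proof of these
nine values.

The difficulty lies in the lower bounds for $d=7$ and $d=8$. The proof in
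\cite{G05} splits into cases according to the structure of the Fitting
subgroup. It relies on Newman's bounds for solvable linear groups
\cite{N72}, the structure of primitive maximal solvable linear groups
\cite{S76}, the least order of a $p$-group of solvable length~4, and a
theorem on $p$-groups with a small second derived quotient (see
\cite{ENS,Sch} for the last two). It also needs a description of the
extremal groups for $d\le6$. None of these is used below, and we do not
revisit that description.

We keep Glasby's reduction to a group with a unique minimal normal
subgroup, but replace the Fitting subgroup by the first nilpotent term $P$
of the derived series. This choice gives a useful dichotomy. If $P/P'$ is
not a chief factor, then coprime action adds two to the obvious count of
composition factors, and two is enough. If $P/P'$ is a chief factor, then
its irreducibility forces the lower central factors of $P$ to be large.
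The same argument covers $d=7$ and $d=8$.

Several ingredients come from earlier work. Lemma~\ref{count} is the count
in \cite[\S2]{G05}, which rests on an observation of Zassenhaus \cite{Z37}.
Lemma~\ref{linear} uses the classical technique of a normal subgroup of
class two \cite{S76,N72}, and for $m\le3$ its conclusion is contained in
\cite{N72}. Lemma~\ref{pgroup}(a) is a weak form of Hall's estimates.
The examples for $d\le7$ are those of \cite{G05}, where the exterior square
construction is credited to discussions with Howlett. The example for
$d=8$ is an odd characteristic analogue of the one in \cite{N72,GH92}. We
obtain all the examples from Lemma~\ref{build}.

\section{The case $d\le6$}

\noindent
For $d\ge1$ put $b(d)=\lceil 3d/2\rceil-1$. Thus $b(d+2)=b(d)+3$, and
$b(1),\dots,b(7)$ are $1,2,4,5,7,8,10$.

\begin{lemma}\label{count}
If $d(G)=d\ge1$, then $c(G)\ge b(d)$.
\end{lemma}

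\begin{proof}
This is clear for $d\le2$. For $d\ge3$, the subgroup $N=G^{(d-2)}$ is
nonabelian and lies in $G'$. If $c(N)=2$, then $N'$ and $N/N'$ have prime
order. As $\Aut(N')$ is abelian, $G'$ centralizes $N'$, so $N/Z(N)$ is
cyclic, which is absurd. Hence $c(N)\ge3$, and induction gives
$c(G)=c(G/N)+c(N)\ge b(d-2)+3=b(d)$.
\end{proof}

\begin{lemma}\label{build}
Let $d(K)=k\ge1$, let $p$ be an odd prime, and let $W$ be a finite
$\F_pK$-module with $[W,K^{(k-1)}]=W$. Let $\pi\colon\Lambda^2W\to U$ be a
surjection onto a nonzero $\F_pK$-module. Then there is a group
$G=K\ltimes P$ with
\[
d(G)=k+2\qquad\text{and}\qquad c(G)=c(K)+\dim W+\dim U.
\]
\end{lemma}

\begin{proof}
Let $P$ be the set $W\times U$ with multiplication
\[
(w_1,u_1)(w_2,u_2)=(w_1+w_2,\;u_1+u_2+\pi(w_1\wedge w_2)).
\]
This is a group on which $K$ acts. The commutator of the two elements shown
is $(0,2\pi(w_1\wedge w_2))$, so $P'=U$ and $P/P'=W$. For $i<k$ we have
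$[P,K^{(i)}]P'=P$, and so $(K^{(i)}P)'=K^{(i+1)}P$. Hence $G^{(k)}=P$, which
has solvable length~2.
\end{proof}

\begin{theorem}\label{small}
For $d=0,1,\dots,6$, the values of $\cs(d)$ are $0,1,2,4,5,7,8$.
\end{theorem}

\begin{proof}
Lemma~\ref{count} gives the lower bounds. The derived series of $\GL_2(3)$
is $\GL_2(3)>\SL_2(3)>Q_8>\{\pm1\}>1$. Apply Lemma~\ref{build} with
$K=\GL_2(3)$, $W=\F_3^2$ and $U=\Lambda^2W$. The result is a group
\[
X=\GL_2(3)\ltimes E,\qquad\text{with $E$ extraspecial of order $27$},
\]
whose derived factors have orders $2,3,4,2,9,3$. The quotients $X/X^{(d)}$
attain the bounds.
\end{proof}

We shall use $X$ again. Note that $X^{(5)}=Z(E)=\Lambda^2W$, and that
$\GL_2(3)$ acts on this subgroup by the determinant.

\section{The case $d=7$}

\noindent
We need one lemma on linear groups and one on $p$-groups. Together they
give the lower bound for $d=8$ as well as for $d=7$.

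\begin{lemma}\label{linear}
Let $H$ be an irreducible subgroup of $\GL_m(p)$ with $m\le4$ and
$k=d(H)\ge5$. Then either $(m,k)=(3,5)$, or $m=4$ and $c(H)\ge b(k)+2$.
\end{lemma}

\begin{proof}
We shall twice use the following observation about a nonabelian normal
subgroup $S$ of $H$:
\begin{equation}\label{stab}
\text{if $H^{(j)}$ centralizes $Z(S)$ and $S/Z(S)$, then
$S\not\le H^{(j+1)}$.}
\end{equation}
Indeed $[S,H^{(j)},H^{(j)}]=1$, so $H^{(j+1)}$ centralizes $S$ by the three
subgroups lemma.

Over the algebraic closure of $\F_p$, the natural module is a direct sum of
Galois conjugate irreducible modules \cite[Theorem~9.21]{Isaacs}. Let $V$ be
one of them. It is faithful, and its dimension $n$ divides $m$. Put
$B=H^{(k-2)}$ and $A=B'$. By Clifford's theorem, $V$ is the direct sum of at
most four common eigenspaces of the abelian group $A$, and $H$ permutes
them. Since $B\le H'''$ and $S_4'''=1$, each eigenspace is $B$-invariant.
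Thus $A\le Z(B)$, and $B$ is nilpotent of class two. Again by Clifford's
theorem, $V$ is a direct sum of irreducible $B$-modules of a common
dimension $e$ dividing $n$, and $e>1$ as $B$ is nonabelian. On each of
these, $A=B'$ acts by scalars of determinant~1. Hence the exponent of $A$
divides~$e$.

\subheading{Case $n=2$ or $3$.}
Here $e=n$, so $Z(B)$ consists of scalars and $|A|=n$. Choose noncommuting
$x,y\in B$. As $[x,y]$ is a scalar of order $n$, the matrix $y$ has $n$
distinct eigenvalues and $x$ permutes its eigenspaces cyclically. So only
scalars commute with both $x$ and $y$, and $g\mapsto([g,x],[g,y])$ induces
an isomorphism $B/Z(B)\to A\times A$. The group $H$ preserves the
commutator form on $B/Z(B)\cong\F_n^2$, and therefore acts on it through
$\SL_2(n)$. For $n=2,3$ we have $d(\SL_2(n))=n$, so \eqref{stab} gives
$B\not\le H^{(n+1)}$, that is, $k-2\le n$. Hence $k=5$ and $n=m=3$.

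\subheading{Case $n=4$.}
Here $A$ is a 2-group, so the Sylow 2-subgroup $S$ of $B$ is nonabelian.
Suppose that $|S|\le16$. Then $|Z(S)|\le4$. Also $|S/Z(S)|\le4$, for if
$|Z(S)|=2$ then $S$ is extraspecial and so has order~8. The automorphism
group of a group of order at most~4 embeds in $S_3$, so $H''$ centralizes
$Z(S)$ and $S/Z(S)$. As $S\le H'''$, this contradicts \eqref{stab}. Hence
$c(B)\ge5$, and Lemma~\ref{count} applied to $H/B$ gives
$c(H)\ge b(k-2)+5=b(k)+2$.
\end{proof}

\begin{lemma}\label{pgroup}
Let $P$ be a nonabelian $p$-group.
\begin{itemize}
\item[(a)] If $j\ge2$ and $P^{(j)}\ne1$, then $c(P')\ge2^j$.
\item[(b)] Suppose that $P$ is normal in $G$, and that $P/P'$ is a chief
factor of $G$ of order $p^m$. Then $c(P)\ge6$ if $m=3$, $c(P)\ge7$ if
$m\ge5$, and $c(P)\ge8$ if $P''\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma_i$ be the terms of the lower central series of $P$, and put
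$L_i=\gamma_i/\gamma_{i+1}$ and $\ell_i=c(L_i)$. Recall that
$[\gamma_i,\gamma_j]\le\gamma_{i+j}$. If $\ell_2=1$, then $L_2$ is cyclic,
so $P''=[\gamma_2,\gamma_3]\le\gamma_5$.

\vskip2mm\noindent
(a) As $P^{(j)}\le\gamma_{2^j}$, the $2^j-1$ factors $L_2,\dots,L_{2^j}$ are
nontrivial. This suffices if $\ell_2\ge2$. If $\ell_2=1$, then
$P^{(j)}\le\gamma_{5\cdot2^{j-2}}$, so $L_{2^j+1}$ is nontrivial too.

\vskip2mm\noindent
(b) Put $V=P/P'$, so $m=\dim V\ge2$. Commutation induces surjections of
$\F_pG$-modules $\Lambda^2V\to L_2$ and $L_i\otimes V\to L_{i+1}$. If $m=3$,
then $\Lambda^2V\cong V^*\otimes\Lambda^3V$ is irreducible, so $\ell_2=3$.
If $m=5$, then $\ell_2\ge2$. For otherwise $G$ would preserve a nonzero
alternating form on $V$ up to scalars, and since $m$ is odd the radical
would be a proper nonzero submodule. The first two assertions follow, the
case $m\ge6$ being trivial.

Now let $P''\ne1$, so that $\gamma_4\ne1$. If $m\ge4$, then $c(P)\ge4+4$
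by~(a). If $m=3$, then $c(P)\ge3+3+1+1$. If $m=2$, then $\ell_2=1$ and so
$\gamma_5\ne1$. Whenever $\ell_i=1$, the module $L_i\otimes V$ is
irreducible, so $\ell_{i+1}$ is $0$ or $2$. Hence $\ell_2+\ell_3\ge3$ and
$\ell_4+\ell_5\ge3$, giving $c(P)\ge2+3+3$.
\end{proof}

\begin{theorem}\label{lower}
If $d(G)=d$ is $7$ or $8$, then $c(G)\ge2d-1$.
\end{theorem}

\begin{proof}
We may assume that $c(G)=\cs(d)$. Then every proper quotient of $G$ has
smaller solvable length, so every nontrivial normal subgroup contains
$G^{(d-1)}$. Let $P=G^{(k)}$ be the first nilpotent term of the derived
series. Its Sylow subgroups are normal in $G$, so $P$ is a $p$-group for
some prime~$p$. Note that $d(P)=d-k\ge1$.

If $d(P)\ge4$, then $N=G^{(d-4)}$ is a $p$-group with $N'''\ne1$. Now
$c(N/N')\ge2$, and $c(N')\ge8$ by Lemma~\ref{pgroup}(a). Thus
$c(G)\ge b(d-4)+10\ge2d-1$. From now on let $d(P)\le3$, so that
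$4\le k\le7$.

Put $K=G^{(k-1)}$, so $K'=P$. Since $K$ is not nilpotent and
$P'\le\Phi(P)\le\Phi(K)$, the quotient $K/P'$ is not nilpotent. Hence $K$
acts nontrivially on some chief factor $V$ of $G$ lying between $P'$ and
$P$. Write $|V|=p^m$, $C=C_G(V)$ and $h=c(G/C)$. As $C$ contains $P$ but
not $K$, the group $G/C$ is an irreducible subgroup of $\GL_m(p)$ of
solvable length exactly $k$. In particular $m\ge2$, and $h\ge b(k)$ by
Lemma~\ref{count}. For $k\ge5$, Lemma~\ref{linear} shows that
$h+m\ge b(k)+5$ unless $(m,k)=(3,5)$. Therefore
\begin{equation}\label{hm}
h+m\ge 7,\ 10,\ 13,\ 15\qquad\text{for}\qquad k=4,\ 5,\ 6,\ 7
\quad\text{respectively.}
\end{equation}
If $d(P)=1$, then $k=d-1$ and $c(G)\ge h+m\ge2d-1$. So assume that $d(P)$
is $2$ or~$3$.

\subheading{Case (a) $V\ne P/P'$.}
We claim that $c(G/P')\ge h+m+2$. Suppose not. Since
$c(G/P')=h+c(C/P)+c(P/P')$, we must have $C=P$ and $c(P/P')=m+1$. So there
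is a chief factor of $G$ of order $p$ between $P'$ and $P$. It is
centralized by $G'$, and hence by $K$. On the other hand, the irreducible
group $G/P$ has no nontrivial normal $p$-subgroup, so its abelian normal
subgroup $K/P$ has order prime to $p$. Thus $K/P'=A\ltimes(P/P')$ for an
abelian $p'$-group $A$, and $K'=P$ gives $[P/P',A]=P/P'$. By coprime
action, $A$ has no nontrivial fixed points on $P/P'$ or on any of its
$A$-invariant sections. This contradiction proves the claim.

If $d(P)=2$, then $k=d-2$ and $c(P')\ge1$. If $d(P)=3$, then $k=d-3$ and
$c(P')\ge4$ by Lemma~\ref{pgroup}(a). In both cases \eqref{hm} gives
\[
c(G)\ge h+m+2+c(P')\ge3d-8\ge2d-1.
\]

\subheading{Case (b) $V=P/P'$.}
We use $c(G)\ge h+c(P)$ and Lemma~\ref{pgroup}(b). If $d(P)=3$, then
$c(G)\ge b(d-3)+8=2d-1$. Finally let $d(P)=2$, so $k=d-2\ge5$. By
Lemma~\ref{linear} there are three possibilities:
\begin{center}
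\begin{tabular}{|c|c|c|}
\hline
&lower bound for $h$&lower bound for $c(P)$\\ \hline
$m=3$ and $d=7$&$7$&$6$\\ \hline
$m=4$&$b(d-2)+2$&$5$\\ \hline
$m\ge5$&$b(d-2)$&$7$\\ \hline
\end{tabular}\;.
\end{center}
As $b(5)=7$ and $b(6)=8$, each row gives $c(G)\ge2d-1$.
\end{proof}

\begin{proposition}\label{seven}
Some group has solvable length $7$ and composition length $13$. Hence
$\cs(7)=13$.
\end{proposition}

\begin{proof}
Let $Y=X'=\SL_2(3)\ltimes E$. Then $d(Y)=5$ and $c(Y)=7$, and $Y^{(4)}=Z(E)$
is central in $Y$. The group $E$ has two nonlinear irreducible characters
$\theta$ and $\overline\theta$. They have degree~3 and are distinguished by
their restrictions to $Z(E)$, so $\theta$ is $Y$-invariant. An invariant
irreducible character of a normal subgroup extends to the whole group if
the quotient has trivial Schur multiplier \cite[Theorem~11.7]{Isaacs}. The
multiplier of $\SL_2(3)$ is trivial, because those of its Sylow subgroups
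$Q_8$ and $C_3$ are \cite[V~\S25]{Huppert}. So $\theta$ extends to $Y$.
(This is a Weil representation; compare \cite{GH92}.)

Choose a prime $p\equiv1\pmod{|X|}$, for instance $p=|X|+1=1297$. Then
$p\nmid|Y|$ and $\F_p$ is a splitting field for $Y$ and its subgroups. So
the extended character yields a 3-dimensional $\F_pY$-module $M$ that is
absolutely irreducible for $E$. A generator $z$ of $Z(E)$ acts on $M$ as a
scalar $\omega$ of order~3, whence $[M,Y^{(4)}]=M$. Lemma~\ref{build} with
$K=Y$, $W=M$ and $U=\Lambda^2M$ gives a group of solvable length~7 and
composition length $7+3+3=13$. Theorem~\ref{lower} completes the proof.
\end{proof}

\section{The case $d=8$}

\begin{theorem}\label{eight}
We have $\cs(8)=15$.
\end{theorem}

\begin{proof}
By Theorem~\ref{lower}, only an example is needed. Keep the notation of
Proposition~\ref{seven}, and let $W$ be the 6-dimensional $\F_pX$-module
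induced from $M$. The elements of $X\setminus Y$ invert $z$, and so
interchange $\theta$ and $\overline\theta$. Thus $W\cong M\oplus M^*$ as an
$E$-module, and $[W,X^{(5)}]=W$. Since $E$ is normal in $X$, the quotient
$U=\Lambda^2W/[\Lambda^2W,E]$ is an $\F_pX$-module. As an $E$-module,
\[
\Lambda^2W\cong\Lambda^2M\oplus(M\otimes M^*)\oplus\Lambda^2M^*.
\]
On the outer summands $z$ acts as $\omega^{\pm2}\ne1$, and by Schur's lemma
the middle summand contains the trivial module exactly once. Hence
$\dim U=1$. Lemma~\ref{build} with $K=X$ gives a group of solvable length
$6+2=8$ and composition length $8+6+1=15$.
\end{proof}

We close with two remarks on the arXiv version of \cite{G05}. First, the
subcase $(r,s)=(4,1)$ in the proof of its Theorem~7 does not discuss an
extraspecial Fitting subgroup of order $p^5$. The estimate for $m=4$ in
Lemma~\ref{linear} covers this possibility. Second, its final paragraph
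states without proof that the Fitting subgroup of an extremal group for
$d=8$ is a $p$-group with $p\equiv-1\pmod3$. The example in
Theorem~\ref{eight} shows that $p\equiv1\pmod3$ also occurs.

\end{document}
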